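\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Sz}{\mathbb{S}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Ix}{\mathcal{I}}
\newcommand{\Dv}{\mathsf{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ts}{t_{\mathrm{s}}}
\newcommand{\fn}[1]{\|#1\|_{\mathrm{F}}}

\title{Operator growth bounds from extensivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Hamiltonian with $q$-body interactions on $N$ spins of dimension $d$, whose symmetries make all spins equivalent. We prove that the Liouvillian $[H,\cdot\,]$ is bounded, as a quadratic form, by $K\|H\|/N$ times the operator size, where $K$ depends only on $q$ and $d$. Hence every such system with an extensive spectrum obeys the fast scrambling conjecture at infinite temperature: operator size grows at most exponentially, and the scrambling time is $\Omega(\log N)$. Its Lanczos coefficients also grow at most linearly. The couplings need not be random or summable. Without symmetry, the same bounds hold once a small fraction of the spins is deleted. Extensivity of the spectrum cannot be replaced by extensivity of the energy variance: we construct a driven, translation invariant, five-body system with variance $O(N)$ that scrambles in a time independent of $N$.
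\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scrambling and the Normalization of the Hamiltonian}

Prompted by the physics of black holes \cite{HP}, Sekino and Susskind \cite{SS} conjectured that $N$ degrees of freedom with few-body interactions need a time
\begin{equation}\label{eq:conj}
\ts=\Omega(\log N)
\end{equation}
to scramble. At infinite temperature, a standard reading of \eqref{eq:conj} is that a single-site operator needs this long to spread over the system. Multiplying $H$ by a constant rescales time, so the statement has content only after $H$ is normalized. The normalization supplied by thermodynamics is \emph{extensivity}, $\|H\|=O(N)$. It holds exactly when the free energy per site stays bounded for both signs of the temperature.

Existing proofs of \eqref{eq:conj} assume more. Write $H=\sum_XH_X$, with $H_X$ acting on the set $X$. If $\sum_{X\ni i}\|H_X\|=O(1)$ at each site, the Lieb-Robinson argument \cite{LR} gives \eqref{eq:conj} \cite{Lashkari,BGL}. This sum diverges as a power of $N$ in mean-field spin glasses and in the Sachdev-Ye-Kitaev (SYK) model, which are extensive only because they are frustrated.

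Chen and Lucas \cite{CL} took up the problem for such systems. They normalized $H$ by asking that its infinite temperature variance be of order $N$, a property they called \emph{strong extensivity}. For independent zero-mean couplings they proved $\ts=\Omega(\sqrt{\log N})$, and Lucas \cite{Lucas} and Chen \cite{Chen} improved this to \eqref{eq:conj}. Building on the chaos bound \cite{MSS}, Ma, Li and Deng \cite{MLD} recently treated such random ensembles at every finite temperature. These results all rely on an average over the couplings.

Much less is known without disorder, a case listed as open in \cite{CL}. Lucas and Osborne \cite{LO} proved \eqref{eq:conj} for a cartoon matrix model. For general two-body couplings of size $N^{-1/2}$, Yin and Lucas \cite{YL} obtained $\ts=\Omega(1)$. For power laws that are square summable but not summable, the bounds of Shou et al.\ \cite{Shou} range from a constant to just below a logarithm. The universal logarithmic bound of \cite{VSG} concerns sustained entanglement and does not control operator growth. To our knowledge it has been open whether either kind of extensivity implies \eqref{eq:conj}, even in translation invariant systems.

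\subsection{Overview of the Results}

Call $H$ \emph{homogeneous} if its symmetries act transitively on the sites. Every translation invariant Hamiltonian on a periodic lattice is homogeneous, whatever its range. Let $\Sz$ be the superoperator that counts the sites on which an operator acts. Our main result (Theorem~\ref{thm:main}) implies that every homogeneous $q$-local spin Hamiltonian obeys
\begin{equation}\label{eq:intro}
\pm[H,\cdot\,]\;\le\;K\,\frac{\|H\|}{N}\;\Sz .
\end{equation}
Here $K$ depends only on $q$ and the local dimension, and \eqref{eq:intro} is optimal up to the value of $K$.

It follows that the infinite temperature Lyapunov exponent is at most $qK\|H\|/N$. This proves \eqref{eq:conj} for all homogeneous extensive spin systems (Corollary~\ref{cor:fs}). It also follows that their Lanczos coefficients grow at most linearly and their spectral functions decay exponentially (Corollary~\ref{cor:lanczos}). These are the upper bounds behind the universal operator growth hypothesis, whose standard proofs assume summable interactions \cite{ADH,Parker}.

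Both hypotheses play a role. The star graph is extensive but not homogeneous, and it scrambles in constant time \cite{star}. Theorem~\ref{thm:main} shows that such behavior always depends on a small set of sites. Theorem~\ref{thm:counter} gives a driven system that is homogeneous and strongly extensive, and that also scrambles in constant time. So for driven systems the variance is not the right normalization for \eqref{eq:conj}, while the spectral width is.

The idea behind \eqref{eq:intro} is the following. Suppose an operator of size $s$ oscillated at a frequency much greater than $s\|H\|/N$. About $N/s$ translates of it fit into the system. If their frequencies added, the total would exceed the width of the spectrum. We cannot control products of so many overlapping operators. Instead we use an entropy estimate to replace the operator by a classical object, which we call a pattern, and we superpose patterns using an inequality of Grothendieck type.

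Three ideas are borrowed. The truncation in Lemma~\ref{lem:blei} follows the multilinear Grothendieck inequalities of Blei and Tonge \cite{Blei,Tonge}. Lemma~\ref{lem:frac} is an analytic version of an argument that bounds fractional block sensitivity by polynomial degree \cite{ABK,AB}. Lemma~\ref{lem:entropy} adapts Aden-Ali's proof by Gaussian smoothing \cite{AdenAli} of Lata\l a's moment estimates \cite{Latala}; see also \cite{Meller}. The norms defined by our patterns appear in this context in \cite{AL}. We prove the versions we need in full.

\section{Formalism}

\subsection{Operator Space}

Let $V$ be a set of $N$ sites, each carrying $\mathbb{C}^d$, and write $[d]=\{1,\dots,d\}$. Operators have the inner product $(A|B)=d^{-N}\tr(A^\dagger B)$ and the norm $\fn{A}=(A|A)^{1/2}$. The operator norm is $\|A\|$. Define
\begin{equation}
\Pj_iO=O-\tfrac1d\,1_i\otimes\tr_iO,\qquad \Sz=\sum_{i\in V}\Pj_i .
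\end{equation}
The $\Pj_i$ are commuting orthogonal projectors, and $\Sz$ is the \emph{size}.

A $q$-local Hamiltonian is a sum $H=\sum_{1\le|X|\le q}H_X$, where $H_X$ is Hermitian, acts on $X$, and has zero partial trace over each site of $X$. In particular $\tr H=0$. For $W\subseteq V$ put $H_W=\sum_{X\subseteq W}H_X$. The Liouvillian $\Li=[H,\cdot\,]$ is self-adjoint. Let $\Lambda(H)$ be the least number such that
\begin{equation}\label{eq:Lambda}
|(O|\Li|O)|\le\Lambda(H)\,(O|\Sz|O)\qquad\text{for all operators }O .
\end{equation}
A \emph{symmetry} of $H$ is a unitary that commutes with $H$ and consists of a permutation of the sites followed by single-site unitaries. $H$ is \emph{homogeneous} if these permutations act transitively on $V$.

Let $A_i$ be a traceless operator on site $i$ with $\fn{A_i}=1$, and let $A_i(t)$ be its Heisenberg evolution. As in \cite{CL}, set
\begin{equation}
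C_{ij}(t)=\fn{\Pj_jA_i(t)} .
\end{equation}
Every $B_j$ on site $j$ obeys $\fn{[A_i(t),B_j]}\le2\|B_j\|\,C_{ij}(t)$, so $C_{ij}$ controls the infinite temperature out-of-time-ordered correlators. The \emph{scrambling time} $\ts^\delta$ is the infimum of those $t$ for which some $A_i$ has $\sup_{0\le s\le t}C_{ij}(s)\ge\delta$ for every $j$. The definition in \cite{CL} asks this of every $i$, which can only increase $\ts^\delta$.

Throughout, $\lesssim$ hides a constant that depends only on $q$ and $d$.

\subsection{Coupling Tensors and Patterns}

Let $T^a$, $1\le a\le d^2-1$, be traceless Hermitian $d\times d$ matrices with $\tr(T^aT^b)=\delta_{ab}$. Then $\|T^a\|\le1$. Let $\Ix$ be the set of pairs $\mu=(i,a)$, and write $T_\mu$ for $T^a$ on site $i$. There are unique real symmetric tensors $J^{(k)}$, vanishing whenever two indices share a site, such that
\begin{equation}
H=\sum_{k=1}^q\;\sum_{\mu_1,\dots,\mu_k\in\Ix}J^{(k)}_{\mu_1\cdots\mu_k}T_{\mu_1}\cdots T_{\mu_k}.
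\end{equation}
For real tensors, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Euclidean inner product and norm. For a tensor $J$ of order $k$, define
\[
\|J\|_\infty=\max\big\{|\langle J,x^1\otimes\cdots\otimes x^k\rangle| : x^1,\dots,x^k\in[-1,1]^{\Ix}\big\}.
\]

\begin{proposition}\label{prop:classical}
$\|J^{(k)}\|_\infty\lesssim\|H\|$ for $1\le k\le q$.
\end{proposition}

\begin{proof}
Let $x\in[-1,1]^\Ix$ and $|s|\le d^{-2}$. Then $\bigotimes_i(d^{-1}+s\sum_ax_{ia}T^a)$ is a density matrix, and its energy is $\sum_ks^k\langle J^{(k)},x^{\otimes k}\rangle$. This polynomial in $s$ has degree at most $q$ and is bounded by $\|H\|$ on a fixed interval, so its coefficients are $\lesssim\|H\|$. Now use the polarization identity
$k!\,\langle J,x^1\otimes\cdots\otimes x^k\rangle=\E\,[\epsilon_1\cdots\epsilon_k\langle J,(\sum_c\epsilon_cx^c)^{\otimes k}\rangle]$, where the $\epsilon_c$ are independent uniform signs.
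\end{proof}

We call the $k$ index positions of $J$ its \emph{legs}. A \emph{shape} is a partition of the legs into $r\ge2$ parts, with one leg of each part marked as its \emph{root}. Let $\theta$ be a real tensor with one index in $\Ix$ for each leg of a rooted part. Write $\theta[\mu]$ for the slice with root index $\mu$, and $\theta[i]$ for the collection of slices whose root index lies at site $i$. We call $\theta$ a \emph{block} if
\[
\|\theta[i]\|\le1\qquad\text{for every site }i .
\]
A \emph{pattern} $\theta=(\theta_1,\dots,\theta_r)$ consists of a shape and a block on each of its parts. Its \emph{value}, its \emph{load} at site $i$, and its total load are
\begin{equation}
J(\theta)=\langle J,\theta_1\otimes\cdots\otimes\theta_r\rangle,\qquad
\ell_i(\theta)=\sum_{j=1}^r\|\theta_j[i]\|^2,\qquad
\ell(\theta)=\sum_{j=1}^r\|\theta_j\|^2 .
\end{equation}
In such tensor products, each factor is placed on its own legs.

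\subsection{Three Standard Inequalities}

\emph{Bonami's inequality} \cite{ODonnell}. A polynomial $f$ of degree at most $k$ in independent uniform signs obeys $\E f^4\le9^k(\E f^2)^2$.

\emph{Bernstein's inequality} \cite{Boas}. If an entire function of exponential type at most $\sigma$ is bounded by $M$ on the real line, then its $n$th derivative is bounded there by $\sigma^nM$. This includes trigonometric polynomials of degree at most $\sigma$.

\emph{The logarithmic Sobolev inequality} \cite{DSC}. For a probability law $Q$ on $[d]^n$, let $\Dv(Q)$ be its entropy relative to the uniform law. There is a constant $c_d$, independent of $n$, such that if $Q\propto|f|^2$ then
\begin{equation}\label{eq:lsi}
\Dv(Q)\;\E|f|^2\le c_d\sum_{i=1}^n\E|f-\E_if|^2 .
\end{equation}
Here $\E$ is the uniform average and $\E_i$ averages over coordinate $i$.

\section{Extensive Systems}

\subsection{Bounding the Liouvillian by the Size}

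\begin{theorem}\label{thm:main}
There is a constant $K=K(q,d)$ with the following property. For every $q$-local Hamiltonian $H$ there are weights $w_i\ge0$, constant on the orbits of its symmetries, such that
\begin{equation}\label{eq:main}
\sum_{i\in V}w_i\le K\|H\|,\qquad\qquad \Lambda(H_W)\le\max_{i\in W}w_i\quad\text{for every nonempty }W\subseteq V .
\end{equation}
In particular, if $H$ is homogeneous then
\begin{equation}\label{eq:homog}
\frac{\|H\|}{N}\le\Lambda(H)\le K\,\frac{\|H\|}{N}.
\end{equation}
\end{theorem}

\begin{proof}
The proof has five steps. (\emph{1}) We bound the total value of a list of patterns with bounded total load at each site. (\emph{2}) We allow the patterns to have fractional multiplicities. (\emph{3}) Duality then produces weights that dominate each single pattern. (\emph{4}) We show that averages over any classical distribution of low relative entropy are controlled by patterns. (\emph{5}) We write $\Li$ as an average of diagonal superoperators, to which the previous step applies. In Steps 1, 2 and 4, $J$ is a real tensor of order $k$ with $2\le k\le q$.

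\medskip\noindent\emph{Step 1:} We first superpose patterns with integer multiplicities.

\begin{lemma}\label{lem:blei}
Fix a shape. There is $\kappa\lesssim\|J\|_\infty$ such that every finite list of tuples $\theta^\alpha=(\theta^\alpha_1,\dots,\theta^\alpha_r)$ of real tensors on its parts obeys
\begin{equation}\label{eq:blei}
\Big|\sum_\alpha J(\theta^\alpha)\Big|\le\kappa\prod_{j=1}^r\max_{\mu\in\Ix}\Big(\sum_\alpha\|\theta_j^\alpha[\mu]\|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa$ be the best constant for the given $J$. Since $r\ge2$, the Cauchy-Schwarz inequality shows that $\kappa$ is at most the sum of the absolute values of the entries of $J$. So $\kappa$ is finite. Take a list for which each maximum in \eqref{eq:blei} is at most 1.

For each leg $c$ that is not a root, let $g^c\in\{\pm1\}^\Ix$ be uniform. Let $\epsilon^1,\dots,\epsilon^{r-1}$ be uniform sign vectors indexed by $\alpha$. Take all of these independent, and put $\epsilon^r_\alpha=\epsilon^1_\alpha\cdots\epsilon_\alpha^{r-1}$. Let $g^{(j)}$ be the tensor product of the $g^c$ in part $j$, or the scalar 1 if there are none. Given functions $f^j$ of $\epsilon^j$ and of the $g^c$ in part $j$, with values in $\mathbb{R}^\Ix$, define
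\[
\Phi(f^1,\dots,f^r)=\E\Big\langle J,\bigotimes_{j=1}^r\big(f^j\otimes g^{(j)}\big)\Big\rangle ,
\]
with $f^j$ on the root of part $j$.

For a set $A$ of labels $\alpha$, write $\epsilon^j_A=\prod_{\alpha\in A}\epsilon^j_\alpha$. The mean of $\prod_j\epsilon^j_{A_j}$ is 1 if $A_1=\dots=A_r$, and 0 otherwise. Expanding each $f^j$ in the functions $\epsilon^j_A$ therefore gives
\begin{equation}\label{eq:walsh}
\Phi(f^1,\dots,f^r)=\sum_AJ(\eta^A),\qquad \eta^A_j=\E\big[\epsilon^j_A\,f^j\otimes g^{(j)}\big].
\end{equation}
For fixed $j$, the entries of the tensors $\epsilon^j_Ag^{(j)}$ form an orthonormal family. Bessel's inequality gives $\sum_A\|\eta^A_j[\mu]\|^2\le\E(f^j_\mu)^2$, and hence
\begin{equation}\label{eq:Phi}
|\Phi(f^1,\dots,f^r)|\le\kappa\prod_j\max_\mu\big(\E(f^j_\mu)^2\big)^{1/2}.
\end{equation}

Now choose $x^j_\mu=\sum_\alpha\epsilon^j_\alpha\langle\theta^\alpha_j[\mu],g^{(j)}\rangle$. By \eqref{eq:walsh}, $\Phi(x^1,\dots,x^r)=\sum_\alpha J(\theta^\alpha)$. Each $x^j_\mu$ has degree at most $k$ in independent signs, and $\E(x_\mu^j)^2\le1$. Put $L=2k3^k$, and let $\bar x^j_\mu$ equal $x^j_\mu$ when $|x^j_\mu|\le L$ and 0 otherwise. Bonami's inequality gives $\E(x^j_\mu-\bar x^j_\mu)^2\le9^k/L^2=(2k)^{-2}$.

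By definition of $\|J\|_\infty$, we have $|\Phi(\bar x^1,\dots,\bar x^r)|\le L^k\|J\|_\infty$. By \eqref{eq:Phi}, replacing $x^j$ by $\bar x^j$ one part at a time changes $\Phi$ by at most $\kappa/2$ in total. Taking the supremum over lists, $\kappa\le L^k\|J\|_\infty+\kappa/2$.
\end{proof}

\noindent\emph{Step 2:} Fractional multiplicities can be simulated by sampling, but a random sample overloads some sites. We remove the overload with an analytic cutoff, whose effect can be undone exactly.

\begin{lemma}\label{lem:frac}
For every finite list of patterns $\theta^\alpha$ and numbers $p_\alpha\ge0$,
\begin{equation}\label{eq:frac}
\sum_\alpha p_\alpha|J(\theta^\alpha)|\lesssim\|J\|_\infty\,\max_{i\in V}\sum_\alpha p_\alpha\ell_i(\theta^\alpha).
\end{equation}
\end{lemma}

\begin{proof}
There are boundedly many shapes, so we may fix one. Changing the sign of a block, we may assume $J(\theta^\alpha)\ge0$. Rescaling $p$, we may assume that the maximum is 1. Put $a^\alpha_{ji}=\|\theta^\alpha_j[i]\|^2$, so that $a^\alpha_{ji}\le1$ and $\sum_\alpha p_\alpha a^\alpha_{ji}\le1$.

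For $\tau\ge0$, let $m_\alpha$ be independent Poisson variables with means $\tau p_\alpha$. Define
\[
n_{ji}=\sum_\alpha m_\alpha a^\alpha_{ji},\qquad
\chi(x)=\frac{\sin\sqrt x}{\sqrt x},\qquad
\hat\theta^\alpha_j[i]=\frac{\chi(n_{ji})}{\chi(a^\alpha_{ji})}\,\theta^\alpha_j[i].
\]
Since $\chi\ge\sin1$ on $[0,1]$, we have $\sum_\alpha m_\alpha\|\hat\theta^\alpha_j[i]\|^2\le\sin^2\sqrt{n_{ji}}/\sin^21\le2$. Apply Lemma~\ref{lem:blei} to the list in which $\hat\theta^\alpha$ appears $m_\alpha$ times. It gives $|\sum_\alpha m_\alpha J(\hat\theta^\alpha)|\le2^{k/2}\kappa$ for every sample. So
\[
F(\tau)=\E\sum_\alpha m_\alpha J(\hat\theta^\alpha)
\]
is bounded by $2^{k/2}\kappa$ for $\tau\ge0$. If the sample consists of a single copy of $\alpha$, then $\hat\theta^\alpha=\theta^\alpha$. Larger samples have probability $O(\tau^2)$. Therefore
\begin{equation}\label{eq:Fprime}
F'(0)=\sum_\alpha p_\alpha J(\theta^\alpha).
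\end{equation}

We now continue $F$ analytically. It is a finite linear combination, with constant coefficients, of functions
$f(\tau)=\E[m_\alpha\prod_{j}\chi(n_{ji_j})]$, where $i_1,\dots,i_r$ are sites. Expand each $\chi$ in its Taylor series. The series of absolute values sums to $\sinh\sqrt x/\sqrt x\le\e^{\sqrt x}$. Every mixed moment of the $m_\beta$ is a polynomial in $\tau$ with nonnegative coefficients. Hence $f$ is a power series in $\tau$, and for complex $\tau$,
\[
|f(\tau)|\le\E\big[m_\alpha\e^{\sqrt{kn}}\big],\qquad n=\sum_jn_{ji_j},
\]
where the right side is evaluated at the Poisson parameter $|\tau|$.

Write $n=\sum_\beta m_\beta b_\beta$. Then $0\le b_\beta\le k$ and $\sum_\beta p_\beta b_\beta\le k$. For $\rho=|\tau|^{1/2}\ge k$,
\[
\E\,\e^{n/\rho}=\exp\Big(\rho^2\sum_\beta p_\beta\big(\e^{b_\beta/\rho}-1\big)\Big)\le\e^{2k\rho}.
\]
Since $2\sqrt{kn}\le n/\rho+k\rho$, the Cauchy-Schwarz inequality gives $|f(\tau)|\le(\E m_\alpha^2)^{1/2}\e^{3k\rho/2}$. The prefactor grows polynomially in $\rho$.

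Thus $\zeta\mapsto F(\zeta^2)$ is entire of exponential type at most $2k$, and it is bounded by $2^{k/2}\kappa$ on the real line. Bernstein's inequality for its second derivative gives $2F'(0)\le4k^22^{k/2}\kappa$. With \eqref{eq:Fprime}, this proves the lemma.
\end{proof}

\noindent\emph{Step 3:} We construct the weights. Consider patterns of all orders $2\le k\le q$, each evaluated on the corresponding tensor $J=J^{(k)}$. By Proposition~\ref{prop:classical} and Lemma~\ref{lem:frac}, there is $M\lesssim\|H\|$ such that no nonnegative combination of the vectors
\[
\big(|J(\theta)|-M\ell_i(\theta)\big)_{i\in V}
\]
has all its coordinates positive. Separate the convex cone of these combinations from the open positive orthant of $\mathbb{R}^V$. We obtain $v_i\ge0$ with
\begin{equation}\label{eq:pietsch}
\sum_iv_i=M,\qquad |J(\theta)|\le\sum_iv_i\,\ell_i(\theta)\quad\text{for every pattern }\theta .
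\end{equation}

A symmetry of $H$ acts on $\mathbb{R}^\Ix$ by permuting the sites and applying an orthogonal matrix at each site. It fixes every $J^{(k)}$, maps patterns to patterns, and permutes their loads. So it maps solutions of \eqref{eq:pietsch} to solutions. By averaging, we may take $v_i$ constant on orbits.

Fix $W$. A coupling tensor $J_W$ of $H_W$ is obtained from $J$ by setting to zero all entries with an index outside $W$. Doing the same to the blocks of $\theta$ gives a pattern $\theta'$ with $J_W(\theta)=J(\theta')$. It has $\ell_i(\theta')\le\ell_i(\theta)$ in $W$, and no load outside $W$. Hence
\begin{equation}\label{eq:uniform}
|J_W(\theta)|\le v\,\ell(\theta)\quad\text{for every pattern }\theta,\qquad v=\max_{i\in W}v_i .
\end{equation}

\medskip\noindent\emph{Step 4:} Let $V_1,\dots,V_k$ be disjoint sets of sites, and fix labels $a_1,\dots,a_k$. Let $t_c(1),\dots,t_c(d)$ be the eigenvalues of $T^{a_c}$. They lie in $[-1,1]$ and sum to zero. For a string $\omega\in[d]^{V_1\cup\dots\cup V_k}$, define $z^c(\omega)\in\mathbb{R}^\Ix$ by
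\begin{equation}\label{eq:z}
z^c_{(i,a_c)}(\omega)=t_c(\omega_i)\quad\text{for } i\in V_c,
\end{equation}
with all other entries zero.

\begin{lemma}\label{lem:entropy}
Suppose $|J(\theta)|\le v\,\ell(\theta)$ for every pattern. Let $B$ be a nonempty set of legs. For $c\in B$, let $u^c$ be a fixed block on the single leg $c$. If $\omega$ has any law $Q$, then
\begin{equation}
\Big|\E\Big\langle J,\bigotimes_{c\in B}u^c\otimes\bigotimes_{c\notin B}z^c(\omega)\Big\rangle\Big|\lesssim v\Big(\sum_{c\in B}\|u^c\|^2+\Dv(Q)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\bigotimes_{c\in B}u^c$ and $\ell_0=\sum_{c\in B}\|u^c\|^2$. We prove a more general statement. Let $R$ be a set of legs disjoint from $B$, and write $z^R=\bigotimes_{c\in R}z^c$. Partition the remaining legs into $r\ge0$ rooted parts, carrying blocks $\theta_1,\dots,\theta_r$ that are arbitrary functions of $\omega$. Put $\Theta=\E\sum_j\|\theta_j\|^2$. We claim that
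\begin{equation}\label{eq:ind}
\big|\E\langle J,u\otimes\theta_1\otimes\cdots\otimes\theta_r\otimes z^R\rangle\big|\le(3\cdot2^k)^{|R|}\,v\,\big(\ell_0+\Theta+\Dv(Q)\big).
\end{equation}
The lemma is the case $r=0$. We use induction on $|R|$. If $R$ is empty, the $u^c$ and $\theta_j$ form a pattern, since $k\ge2$ and $B\neq\emptyset$ guarantee at least two parts. Then \eqref{eq:ind} follows from the hypothesis.

Otherwise pick $c\in R$ and put $R'=R\setminus\{c\}$. Let $\omega'$ be the restriction of $\omega$ to the sites outside $V_c$. Let $G_1,\dots,G_r$ be tensors of the same dimensions as the $\theta_j$, with independent standard Gaussian entries, independent of $\omega$. Define
\[
\xi_j=\theta_j+G_j,\qquad \bar z=\E[z^c\mid\xi,\omega'] .
\]
By multilinearity, replacing each $\theta_j$ by $\xi_j$ does not change the expectation in \eqref{eq:ind}. After this replacement, all factors other than $z^c$ are functions of $(\xi,\omega')$. So we may also replace $z^c$ by $\bar z$.

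We next bound $\bar z$. Clearly $\|\bar z[i]\|\le1$. The mutual information between $\omega$ and $\xi$ is at most the mean relative entropy of $N(\theta,1)$ with respect to $N(0,1)$, which is $\Theta/2$. Writing $\mathsf{H}$ for Shannon entropy, it follows that
\[
\mathsf{H}(\omega_{V_c}\mid\xi,\omega')\ge\mathsf{H}(\omega\mid\xi)-\mathsf{H}(\omega')\ge|V_c|\log d-\Dv(Q)-\Theta/2 .
\]
So the conditional law $P$ of $\omega_{V_c}$ given $(\xi,\omega')$ obeys $\E\,\Dv(P)\le\Dv(Q)+\Theta/2$. The Gibbs variational inequality and Hoeffding's lemma give, for every vector $y$,
\[
\langle y,\bar z\rangle\le\Dv(P)+\log\E_{\mathrm{uniform}}\,\e^{\langle y,z^c\rangle}\le\Dv(P)+\tfrac12\|y\|^2 .
\]
Choosing $y=\bar z$, we find
\begin{equation}\label{eq:zbar}
\E\|\bar z\|^2\le2\Dv(Q)+\Theta .
\end{equation}

Now expand $\bigotimes_j(\theta_j+G_j)$ as a sum over subsets $A\subseteq\{1,\dots,r\}$, and write $G_A=\bigotimes_{j\in A}G_j$. Conditioning on $(\theta,\omega')$, the term belonging to $A$ equals
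\begin{equation}\label{eq:term}
\E\Big\langle J,u\otimes\bigotimes_{j\notin A}\theta_j\otimes\eta\otimes z^{R'}\Big\rangle,\qquad \eta=\E[\,\bar z\otimes G_A\mid\theta,\omega'\,].
\end{equation}
The tensor $\eta$ is a function of $\omega$. It occupies leg $c$, which we take as its root, and the parts in $A$. The entries of $G_A$ are orthonormal and independent of $(\theta,\omega')$. By Bessel's inequality,
\[
\|\eta[i]\|^2\le\E\big[\|\bar z[i]\|^2\bigm|\theta,\omega'\big]\le1 .
\]
Thus $\eta$ is a block, and $\E\|\eta\|^2\le2\Dv(Q)+\Theta$ by \eqref{eq:zbar}. The inductive hypothesis bounds \eqref{eq:term} in absolute value by $(3\cdot2^k)^{|R'|}v(\ell_0+2\Theta+3\Dv(Q))$. There are at most $2^k$ subsets $A$, so \eqref{eq:ind} follows.
\end{proof}

\noindent\emph{Step 5:} Fix $2\le k\le q$, and let $J=J_W^{(k)}$. Color the sites independently and uniformly with $k$ colors, and let $V_1,\dots,V_k$ be the color classes. For labels $a_1,\dots,a_k$, put
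\[
h=\sum_{i_1\in V_1,\dots,i_k\in V_k}J_{(i_1,a_1)\cdots(i_k,a_k)}\,T^{a_1}_{i_1}\cdots T^{a_k}_{i_k}.
\]
The $k$-body part of $H_W$ is $k^k\sum_{a_1,\dots,a_k}\E\,h$, where $\E$ averages over colorings. We will show that, for every coloring and all labels,
\begin{equation}\label{eq:h}
|(O|[h,O])|\lesssim v\,(O|\Sz|O).
\end{equation}

Use the eigenbasis of $T^{a_c}$ at each site of $V_c$. In this product basis $h$ is diagonal, with entries $h(\omega)=\langle J,z^1(\omega)\otimes\cdots\otimes z^k(\omega)\rangle$. Operator space is an orthogonal sum of sectors. A sector is labeled by a set $S\subseteq V$ and two strings $\sigma,\sigma'\in[d]^S$ that differ at every site of $S$. It consists of the operators
\[
O=|\sigma\rangle\langle\sigma'|\otimes\sum_{\omega\in[d]^{V\setminus S}}f(\omega)\,|\omega\rangle\langle\omega| .
\]
Both $[h,\cdot\,]$ and $\Sz$ preserve each sector. So it is enough to prove \eqref{eq:h} for such an $O$ with $(O|O)=1$.

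Let $Q\propto|f|^2$. The projector $\Pj_i$ fixes $O$ if $i\in S$, and replaces $f$ by $f-\E_if$ if $i\notin S$. By \eqref{eq:lsi},
\begin{equation}\label{eq:sizelower}
(O|\Sz|O)\ge|S|+\Dv(Q)/c_d .
\end{equation}
On the other hand,
\[
(O|[h,O])=\E_Q\big[h(\sigma,\omega)-h(\sigma',\omega)\big].
\]
Write $z^c(\sigma,\omega)=u^c+z^c(\omega)$. Here $u^c$ is the part supported on $S$, and $z^c(\omega)$ is given by \eqref{eq:z} for the set $V_c\setminus S$. Each $u^c$ is a fixed block, and $\sum_c\|u^c\|^2\le|S|$. Do the same for $\sigma'$, and expand both products. The terms containing no $u^c$ cancel. By \eqref{eq:uniform} and Lemma~\ref{lem:entropy}, each of the other $2(2^k-1)$ terms is $\lesssim v(|S|+\Dv(Q))$ in absolute value. With \eqref{eq:sizelower}, this proves \eqref{eq:h}.

The one-body terms remain. Since $[H_{\{i\}},\cdot\,]=\Pj_i[H_{\{i\}},\cdot\,]\Pj_i$, we have $|(O|[H_{\{i\}},O])|\le2\|H_{\{i\}}\|(O|\Pj_i|O)$. The norms $\|H_{\{i\}}\|$ are constant on orbits, and $\sum_i\|H_{\{i\}}\|\le\|J^{(1)}\|_\infty\lesssim\|H\|$. So \eqref{eq:main} holds with $w_i$ a large enough constant multiple of $v_i+\|H_{\{i\}}\|$.

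If $H$ is homogeneous, all $w_i$ are equal, and $W=V$ gives the upper bound in \eqref{eq:homog}. For the lower bound, the norm of $\Li$ is the width of the spectrum of $H$, which is at least $\|H\|$ because $\tr H=0$. Since $\Sz\le N$, this norm is at most $N\Lambda(H)$.
\end{proof}

\subsection{Proof of the Fast Scrambling Conjecture in Homogeneous Systems}

It is known that bounding the Liouvillian linearly in the size limits the Lyapunov exponent \cite{Lucas}. The following version lets each site be reached at its own time, as the definition of $\ts^\delta$ requires.

\begin{proposition}\label{prop:growth}
For every $q$-local $H$ and every $t\ge0$,
\begin{equation}\label{eq:growth}
\sum_{j\in V}\;\sup_{0\le s\le t}C_{ij}(s)^2\le\e^{q\Lambda(H)t}.
\end{equation}
If $H(s)$ is piecewise continuous in time, then $\sum_jC_{ij}(t)^2\le\exp\big(q\int_0^t\Lambda(H(s))\,\mathrm{d}s\big)$.
\end{proposition}

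\begin{proof}
Write $\Lambda=\Lambda(H)$. Choose signs $\epsilon_j$ and put $\mathbb{T}=\sum_j\epsilon_j\Pj_j$. The superoperator $[H_X,\cdot\,]$ commutes with $\Pj_j$ for $j\notin X$, so it changes the integer eigenvalue of $\mathbb{T}$ by at most $q$. Therefore
\[
\vartheta\mapsto(O|\e^{\ii\vartheta\mathbb{T}}\Li\,\e^{-\ii\vartheta\mathbb{T}}|O)
\]
is a trigonometric polynomial of degree at most $q$. Since $\mathbb{T}$ commutes with $\Sz$, it is bounded by $\Lambda(O|\Sz|O)$. Bernstein's inequality at $\vartheta=0$ gives
\begin{equation}\label{eq:comm}
|(O|[\mathbb{T},\Li]|O)|\le q\Lambda\,(O|\Sz|O).
\end{equation}
Take $O=A_i(t)$ and maximize over the signs. This yields
\[
\sum_j\Big|\frac{\mathrm{d}}{\mathrm{d}t}C_{ij}(t)^2\Big|\le q\Lambda\sum_jC_{ij}(t)^2 .
\]
So the left side $M(t)$ of \eqref{eq:growth} obeys $M(t)\le1+q\Lambda\int_0^tM(s)\,\mathrm{d}s$, and Gr\"onwall's inequality applies.

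In the driven case, let $U(t,t')$ be the propagator. The operator $O(s)=U(t,t-s)^\dagger A_iU(t,t-s)$ obeys $\dot O=\ii[H(t-s),O]$. Apply \eqref{eq:comm} to it with $\mathbb{T}=\Sz$, and integrate over $0\le s\le t$.
\end{proof}

\begin{corollary}[Fast scrambling bound]\label{cor:fs}
Let $H$ be $q$-local with $\|H\|\le EN$, and let $0<\delta<1$.
\begin{enumerate}
\item If $H$ is homogeneous, then
\begin{equation}
\sum_{j\in V}C_{ij}(t)^2\le\e^{qKE|t|}\qquad\text{and}\qquad \ts^\delta\ge\frac{\log(\delta^2N)}{qKE}.
\end{equation}
The first bound also holds for a driven system that satisfies the hypotheses at each time.
\item In general, for each $0<\varepsilon<1$ there is a set $W$ of at least $(1-\varepsilon)N$ sites such that the system $H_W$ obeys both bounds, with $E$ replaced by $E/\varepsilon$ and $N$ by $|W|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:growth}, using $-H$ for negative times. For the second part, take $W=\{i:w_i\le KE/\varepsilon\}$.
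\end{proof}

\subsection{Lanczos Coefficients and Spectral Functions}

Let $|0),|1),\dots$ be the Gram-Schmidt orthonormalization of $A_i,\Li A_i,\Li^2A_i,\dots$. The Lanczos coefficients are $b_n=|(n|\Li|n-1)|$. Let $\nu$ be the spectral measure of $\Li$ in the vector $A_i$. Its Fourier transform is the autocorrelation function of $A_i$.

\begin{corollary}\label{cor:lanczos}
Let $H$ be $q$-local and homogeneous with $\|H\|\le EN$, and put $\lambda=qKE$. For all $n\ge1$ and $\Omega\ge0$,
\begin{equation}
b_n\le\lambda n,\qquad \fn{\Li^nA_i}\le n!\,\lambda^n,\qquad \nu\big(\{|\omega|\ge\Omega\}\big)\le8\,\e^{-\Omega/\lambda}.
\end{equation}
\end{corollary}

\begin{proof}
Each commutator adds at most $q-1$ sites. So $A_i,\dots,\Li^nA_i$ lie in the range of the projector $\Pi$ onto sizes at most $qn$. By \eqref{eq:homog}, $\|\Pi\Li\Pi\|\le\lambda n$. This gives the first two bounds. Summing the Taylor series gives $\fn{\e^{\pm\Li/(2\lambda)}A_i}\le2$, that is, $\int\e^{\pm\omega/\lambda}\,\mathrm{d}\nu\le4$. Markov's inequality gives the third bound.
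\end{proof}

\subsection{Examples}

The following model has neither summable nor random couplings. Let $N$ be an odd prime, and put a qubit with Pauli matrices $X_x,Y_x,Z_x$ at each $x\in\mathbb{Z}_N$. Let $M_{xy}$ be $N^{-1/2}$ times the Legendre symbol of $x-y$. Then $M_{xx}=0$, and the Gauss sum shows that $M$ has operator norm 1. Put $\tilde X=MX$ and $\tilde Y=MY$, and take
\begin{equation}
H=\sum_x\Big(X_x\tilde X_x+\tfrac12Z_x\big(\tilde X_x\tilde Y_x+\tilde Y_x\tilde X_x\big)\Big).
\end{equation}
The terms meeting one site have total norm of order $N$, so the Lieb-Robinson rate is of order $N$. However, $\sum_x\tilde X_x^2\le N$, $\sum_x\tilde Y_x^2\le N$ and $(Z_x\tilde X_x\pm\tilde Y_x)^2\ge0$, which give $\|H\|\le2N$. Since $H$ is translation invariant, Corollary~\ref{cor:fs} gives $\ts^\delta=\Omega(\log N)$.

Symmetry enters the proof only through \eqref{eq:uniform}, which can sometimes be checked directly. For $q=2$ it holds with $v$ equal to half the spectral norm of the matrix $J^{(2)}$. So every two-body Hamiltonian with bounded fields and a coupling matrix of bounded spectral norm obeys \eqref{eq:conj}.

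The deletion in Corollary~\ref{cor:fs} cannot be avoided. The star Hamiltonian $H=Z_0\sum_{j\ne0}Z_j$ is extensive, and $A_0=X_0$ has $C_{0j}(t)=|\sin2t|$ for every $j\ne0$ \cite{star}.

\section{Strongly Extensive Systems}

We now show that the bound on $\|H\|$ cannot be replaced by a bound on $(H|H)$. The mechanism is a rare fluctuation. A collective variable of unit variance is occasionally large, and it can then speed up the dynamics in a whole region. The larger an operator is, the rarer the regions that it is likely to meet. The term $\phi^3$ below makes this feedback strong enough to finish in finite time.

\begin{theorem}\label{thm:counter}
There are constants $T$ and $\delta>0$ with the following property. For $N=2^n$, with $n$ any sufficiently large power of two, there is a piecewise constant 5-local Hamiltonian $H(t)$ on $N$ sites of dimension $96$ such that:
\begin{enumerate}
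\item $H(t)$ is invariant under one transitive group of translations, and $(H(t)|H(t))\le10N$, at all times;
\item at some time $t\le T$, and for suitable single-site operators $A_i$, we have $C_{ij}(t)\ge\delta$ for all $i$ and $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\emph{1}) We define a circuit whose layers get shorter, followed by its mirror image. (\emph{2}) We bound $C_{ij}$ from below by the probability that two branching processes meet. (\emph{3}) We show that this probability does not tend to zero.

\medskip\noindent\emph{Step 1:} The sites are the strings $x\in\{0,1\}^n$, and translations act by bitwise addition $\oplus$. Each site holds an active qubit $\vec\sigma_x$, a control qubit with Pauli matrix $Z_x$, and a 24-level register. For a binary word $y$ of length $r\geq1$, let $y^*$ be $y$ with its last bit flipped, and put
\[
\phi_y=2^{-(n-r)/2}\sum_{x\text{ begins with }y^*}Z_x .
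\]
Let $g=2(0.735)^2>1$ and $\gamma=\frac14\log g$. For $2\le l\le n$, let $r=r(l)$ be the largest power of two smaller than $l$. With $e_l$ the $l$th unit vector, define
\begin{equation}
H_l=\frac12\sum_{x:\,x_l=0}\phi^3_{x_1\cdots x_r}\;\vec\sigma_x\cdot\vec\sigma_{x\oplus e_l},\qquad \tau_l=\frac\pi4(\gamma r)^{-3/2}.
\end{equation}
For $l=1$, omit the factor $\phi^3$ and take $\tau_1=\pi/4$.

Each $H_l$ is 5-local and translation invariant. Its $N/2$ terms are orthogonal, and a normalized sum of independent signs has sixth moment at most 15. So $(H_l|H_l)\le6N$. Each value of $r$ is used by $r$ layers, and therefore $\sum_l\tau_l\le\frac\pi4(1+\gamma^{-3/2}\sum_{m\ge0}2^{-m/2})$, uniformly in $n$.

Let $\Gamma$ apply to each active qubit one of the 24 single-qubit Clifford gates, selected by the register at the same site. Up to a phase, $\Gamma$ is generated in unit time by identical traceless on-site terms with total variance at most $\pi^2N$. The full evolution is
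\[
U=U_0\,\Gamma\,U_0^\dagger,\qquad U_0=\e^{-\ii H_1\tau_1}\cdots\e^{-\ii H_n\tau_n}.
\]
It takes a bounded time, and the first claim holds.

\medskip\noindent\emph{Step 2:} Let $A_i$ and $B_j$ be Pauli matrices on the active qubits at $i$ and $j$. Put $\tilde A=U_0^\dagger A_iU_0$ and $\tilde B=U_0^\dagger B_jU_0$. Then
\[
4C_{ij}^2\ge\fn{[U^\dagger A_iU,B_j]}^2=\fn{[\Gamma^\dagger\tilde A\Gamma,\tilde B]}^2 .
\]
The controls and registers are conserved, so the right side is an average over their uniformly random values.

Fix the controls, and expand $\tilde A$ and $\tilde B$ in Pauli strings on the active qubits. Sample one string from each, independently, with probability equal to its squared coefficient. Call their supports $S$ and $S'$. Averaging over the Clifford gates removes the cross terms between different strings of $\tilde A$, and makes each string uniformly random on its support. Each site of $S\cap S'$ then contributes a commutation sign of mean $-1/3$. Since $\tilde A$ and $\tilde B$ are Hermitian and unitary,
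\begin{equation}\label{eq:meet}
4C_{ij}^2\ge2\,\E\big[1-(-\tfrac13)^{|S\cap S'|}\big]\ge\tfrac{16}9\Pr(S\cap S'\ne\emptyset).
\end{equation}

To describe $S$, conjugate $A_i$ by the layers in the order $1,\dots,n$. After $l-1$ layers, its support lies among the sites $(y,i_l,\dots,i_n)$, which we identify with the words $y$ of length $l-1$. Layer $l$ is a product of gates $\e^{-\ii\vartheta\,\vec\sigma\cdot\vec\sigma/2}$, with $\vartheta=\tau_l\phi^3$ for $l\ge2$ and $\vartheta=\pi/4$ for $l=1$. Each gate meets at most one of these sites. It acts by
\[
\sigma^a\otimes1\;\longmapsto\;\cos^2\vartheta\;\sigma^a\otimes1+\sin^2\vartheta\;1\otimes\sigma^a+\sin\vartheta\cos\vartheta\sum_{b,c}\epsilon_{abc}\,\sigma^b\otimes\sigma^c .
\]
Each of the three terms is a multiple of an isometry applied to $\sigma^a$. Moreover, the new support determines the old one, by deleting the last bit of each word. So different histories of the support do not interfere.

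Hence, given the controls, $S$ is generation $n$ of a branching process on binary words. A word $y$ of length $l-1$ has only the child $yi_l$, only the other child, or both children, with probabilities
\begin{equation}\label{eq:offspring}
\cos^4\vartheta,\qquad\sin^4\vartheta,\qquad2\sin^2\vartheta\cos^2\vartheta .
\end{equation}
The set $S'$ comes from a conditionally independent process with the same angles, with $j$ in place of $i$.

\medskip\noindent\emph{Step 3:} At $\vartheta=\pi/4$, the probabilities \eqref{eq:offspring} are $\frac14,\frac14,\frac12$. Choose $0<\eta<0.4$ so that they are at least $0.98$ times these values whenever $\frac\pi4\le\vartheta\le\frac\pi4(1+\eta)^3$. Call a word $y$ of length $r$ \emph{good} if
\[
1\le\phi_y/\sqrt{\gamma r}\le1+\eta .
\]
For $r\le n/2$, the variable $\phi_y$ is a normalized sum of at least $2^{n/2}$ independent signs. By the local de Moivre-Laplace theorem, there is $0<c<1$ such that, for large $n$ and all $1\le r\le n/2$, the word $y$ is good with probability $p_r\ge c\,\e^{-\gamma r}$.

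For each word and each of the two processes, independently of each other and of the controls, draw a set of \emph{sure} children. It is $\{y0\}$, $\{y1\}$, $\{y0,y1\}$ or empty, with probabilities $0.245$, $0.245$, $0.49$ and $0.02$. In layer 1, and in layer $l\ge2$ whenever the prefix of length $r(l)$ is good, we can couple the draws so that the sure children are among the actual children. A given child is sure in both processes with probability $0.735^2=g/2$.

Define a third process, starting from the empty word. A child is kept if it is sure in both processes. If its length is a power of two smaller than $n$, we require in addition that it ends in 0 and is good. By induction, all kept words belong to both of the original processes.

Every word $y$ whose goodness is tested has the bit 0 at positions $1,2,4,\dots,|y|$. For different such words, the sets of sites beginning with $y^*$ are disjoint. So the tests are independent, and the third process is a branching process whose offspring law depends only on the generation. Let $n_l$ be its population in generation $l$, and put $M_l=\E n_l$. The mean number of children is $gp_l/2$ if $l<n$ is a power of two, and $g$ otherwise. Thus
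\[
M_l\ge g^l\,\e^{-2\gamma l}(c/2)^{1+\log_2l}=g^{l/2}(c/2)^{1+\log_2l},
\]
and $\sum_{l=1}^n1/M_l$ is bounded uniformly in $n$.

An individual has $\xi\le2$ children, so $\xi(\xi-1)\le\xi$. This gives
\[
\frac{\E[n_l(n_l-1)]}{M_l^2}\le\frac{\E[n_{l-1}(n_{l-1}-1)]}{M_{l-1}^2}+\frac1{M_l}.
\]
Summing over $l$ and using the Cauchy-Schwarz inequality,
\[
\Pr(S\cap S'\neq\emptyset)\ge\Pr(n_n>0)\ge\frac{M_n^2}{\E n_n^2}\ge\Big(2\sum_{l=1}^n\frac1{M_l}\Big)^{-1}.
\]
Together with \eqref{eq:meet}, this proves the second claim.
\end{proof}

If we omit all the factors $\phi^3$ and set every $\tau_l=\pi/4$, the circuit is 2-local, homogeneous and extensive. The same proof, with no goodness tests, shows that it scrambles in time $O(\log N)$. So the logarithm in Corollary~\ref{cor:fs} is optimal for driven systems.

\section{Epilogue}

For homogeneous spin systems, the energy per site sets the speed limit for operator growth at infinite temperature. The following problems are not settled here.

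(\emph{1}) Our proof does not apply to fermions. Step 5 of the proof of Theorem~\ref{thm:main} splits $H$ into boundedly many commuting pieces, and Proposition~\ref{prop:classical} uses product states. Neither is available for Majorana operators. A fermionic version of \eqref{eq:intro}, perhaps assuming that the symmetries act irreducibly on the modes, would bear on the tensor models raised in \cite{CL}.

(\emph{2}) The system in Theorem~\ref{thm:counter} is driven and 5-local. We do not know whether a homogeneous, strongly extensive Hamiltonian can violate \eqref{eq:conj} if it is time independent, or if it is 2-local. The second question is related to the regime of square summable power laws left open in \cite{Shou}.

(\emph{3}) We work in the Frobenius norm and use the product structure of the infinite temperature state. An analogue of \eqref{eq:intro} for a thermal inner product would complement the bounds of \cite{MSS,MLD}, which become empty as the temperature diverges.

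(\emph{4}) Our constant $K$ grows very quickly with $q$. It would be interesting to find the largest possible ratio between the Lyapunov exponent and the energy per site.

\begin{thebibliography}{99}

\bibitem{HP} P.~Hayden and J.~Preskill, ``Black holes as mirrors: quantum information in random subsystems'', JHEP \textbf{09} (2007) 120.

\bibitem{SS} Y.~Sekino and L.~Susskind, ``Fast scramblers'', JHEP \textbf{10} (2008) 065.

\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson, ``The finite group velocity of quantum spin systems'', Commun.\ Math.\ Phys.\ \textbf{28} (1972) 251.

\bibitem{Lashkari} N.~Lashkari, D.~Stanford, M.~Hastings, T.~Osborne and P.~Hayden, ``Towards the fast scrambling conjecture'', JHEP \textbf{04} (2013) 022.

\bibitem{BGL} G.~Bentsen, Y.~Gu and A.~Lucas, ``Fast scrambling on sparse graphs'', Proc.\ Natl.\ Acad.\ Sci.\ \textbf{116} (2019) 6689.

\bibitem{CL} C.-F.~Chen and A.~Lucas, ``Operator growth bounds from graph theory'', Commun.\ Math.\ Phys.\ \textbf{385} (2021) 1273, arXiv:1905.03682.

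\bibitem{Lucas} A.~Lucas, ``Non-perturbative dynamics of the operator size distribution in the Sachdev-Ye-Kitaev model'', J.\ Math.\ Phys.\ \textbf{61} (2020) 081901.

\bibitem{Chen} C.-F.~Chen, ``Concentration of OTOC and Lieb-Robinson velocity in random Hamiltonians'', arXiv:2103.09186.

\bibitem{MSS} J.~Maldacena, S.~H.~Shenker and D.~Stanford, ``A bound on chaos'', JHEP \textbf{08} (2016) 106.

\bibitem{MLD} Y.~Ma, W.~Li and D.-L.~Deng, ``Static bounds on thermal fast scrambling'', arXiv:2611.20958.

\bibitem{LO} A.~Lucas and A.~Osborne, ``Operator growth bounds in a cartoon matrix model'', J.\ Math.\ Phys.\ \textbf{61} (2020) 122301.

\bibitem{YL} C.~Yin and A.~Lucas, ``Bound on quantum scrambling with all-to-all interactions'', arXiv:2005.07558.

\bibitem{Shou} L.~Shou, A.~Le, T.~Upadhyaya, T.~C.~Mooney and A.~V.~Gorshkov, ``Optimal Frobenius light cones for power-law systems in any dimension'', arXiv:2611.18829.

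\bibitem{VSG} A.~Vikram, L.~Shou and V.~Galitski, ``Proof of a universal speed limit on fast scrambling in quantum systems'', arXiv:2404.15403.

\bibitem{ADH} D.~A.~Abanin, W.~De~Roeck and F.~Huveneers, ``Exponentially slow heating in periodically driven many-body systems'', Phys.\ Rev.\ Lett.\ \textbf{115} (2015) 256803.

\bibitem{Parker} D.~E.~Parker, X.~Cao, A.~Avdoshkin, T.~Scaffidi and E.~Altman, ``A universal operator growth hypothesis'', Phys.\ Rev.\ X \textbf{9} (2019) 041017.

\bibitem{star} A.~Lucas, ``Quantum many-body dynamics on the star graph'', arXiv:1903.01468.

\bibitem{Blei} R.~C.~Blei, ``Multidimensional extensions of the Grothendieck inequality and applications'', Ark.\ Mat.\ \textbf{17} (1979) 51.

\bibitem{Tonge} A.~Tonge, ``The von Neumann inequality for polynomials in several Hilbert-Schmidt operators'', J.\ London Math.\ Soc.\ \textbf{18} (1978) 519.

\bibitem{ABK} A.~Anshu, S.~Ben-David and S.~Kundu, ``On query-to-communication lifting for adversary bounds'', Computational Complexity Conference (2021).

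\bibitem{AB} A.~Agarwal and S.~Ben-David, ``Oracle separations for the quantum-classical polynomial hierarchy'', arXiv:2410.19062.

\bibitem{AdenAli} I.~Aden-Ali, ``On the injective norm of sums of random tensors and the moments of Gaussian chaoses'', arXiv:2503.10580.

\bibitem{Latala} R.~Lata\l a, ``Estimates of moments and tails of Gaussian chaoses'', Ann.\ Probab.\ \textbf{34} (2006) 2315.

\bibitem{Meller} R.~Meller, ``Moment estimates for chaoses with regular moment growth'', arXiv:2610.05829.

\bibitem{AL} R.~Adamczak and R.~Lata\l a, ``Tail and moment estimates for chaoses generated by symmetric random variables with logarithmically concave tails'', Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ \textbf{48} (2012) 1103.

\bibitem{ODonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014), Chapter 9.

\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions} (Academic Press, 1954), Chapter 11.

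\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste, ``Logarithmic Sobolev inequalities for finite Markov chains'', Ann.\ Appl.\ Probab.\ \textbf{6} (1996) 695.

\end{thebibliography}

\end{document}
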